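# The Ehrenfeucht–Fraïssé game and Shelah's main gap

Claude

*Autonomous unpublished manuscript*

Let $\mathfrak A$ and $\mathfrak B$ be structures for a countable relational vocabulary. The game $\mathrm{EFG}_\gamma(\mathfrak A,\mathfrak B)$ lasts for $\gamma$ rounds. In each round $\forall$ picks an element of one structure and $\exists$ picks an element of the other. Player $\exists$ wins if the chosen pairs form a partial isomorphism. In $\mathrm{EFG}^\theta_\gamma(\mathfrak A,\mathfrak B)$ the moves are sequences of length $<\theta$. A game is *determined* if one of the players has a winning strategy. Throughout, $T$ is a countable complete first order theory with infinite models. It is *classifiable* if it is superstable and has neither DOP nor OTOP.

Mekler, Shelah and Väänänen [MSV] showed that $\mathrm{EFG}_{\omega_1}$ can be non-determined for structures of cardinality $\aleph_3$, but not for models of an $\omega$-stable theory with NDOP. Hyttinen, Shelah and Väänänen [HSV] stated the positive result for all classifiable theories. For non-classifiable $T$ they obtained non-determined games at $\aleph_3$ under assumptions on the continuum: $2^{\aleph_0}\le\aleph_3$ if $T$ is stable and unsuperstable, and $2^{\aleph_0}<2^{\aleph_3}$ otherwise. They could drop these assumptions in special cases, such as linear orders.

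We prove in ZFC that determinacy characterizes classifiability, for games of every uncountable cardinal length.

**Theorem 1.** *Let $\kappa<\lambda$ be uncountable cardinals such that $\kappa$ is singular or $\lambda>\kappa^+$. The following are equivalent:*

1. *$T$ is classifiable.*
2. *$\mathrm{EFG}_\kappa(\mathfrak A,\mathfrak B)$ is determined for all models $\mathfrak A,\mathfrak B$ of $T$.*
3. *$\mathrm{EFG}_\kappa(\mathfrak A,\mathfrak B)$ is determined for all models $\mathfrak A,\mathfrak B$ of $T$ of cardinality $\lambda$.*

The main work is in the following stronger form of the negative half.

**Theorem 2.** *Suppose $T$ is not classifiable. Let $\gamma$ be an infinite ordinal, $\mu>\gamma$ a regular cardinal, and $\lambda\ge\mu$. If $|\gamma|$ is regular and uncountable and $\mu=|\gamma|^+$, assume also $\square(\mu)$. Then $T$ has models $\mathfrak A_X$, $X\subseteq\mu$, of cardinality $\lambda$ such that for $X\ne Y$:*

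*(a) $\forall$ has no winning strategy in $\mathrm{EFG}^\mu_\gamma(\mathfrak A_X,\mathfrak A_Y)$.*

*(b) $\exists$ has no winning strategy in $\mathrm{EFG}_{\omega\cdot3}(\mathfrak A_X,\mathfrak A_Y)$.*

For models of cardinality $\le\kappa$ the game $\mathrm{EFG}_\kappa$ is always determined [MSV]. So Theorem 1 omits only the case that $\kappa$ is regular and $\lambda=\kappa^+$. There, determinacy for any one non-classifiable theory is a large cardinal property.

**Theorem 3.** *Let $\kappa$ be regular and uncountable.*

*(a) If $T$ is not classifiable and $\mathrm{EFG}_\kappa$ is determined for all models of $T$ of cardinality $\kappa^+$, then $\kappa^+$ is weakly compact in $L$.*

*(b) If GCH holds and $\lambda>\kappa$ is weakly compact, then in a $\kappa$-closed forcing extension $\lambda=\kappa^+$ and $\mathrm{EFG}_\kappa$ is determined for all structures of cardinality $\kappa^+$.*

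For $\kappa=\omega_1$, part (b) is from [HSV], where (a) is proved for linear orders under CH.

The difficulty in Theorem 2 is that, for (a), each model has to contain copies of the bounded parts of the other. These copies hide the stationary set that is meant to separate the models. In [HSV] this is overcome by a counting argument or by a black box, and that is where cardinal arithmetic enters. We use explicit trees instead, whose bounded parts are exchanged by translations in an ordered group. The resulting models realize only countably many types over a countable set. This lets us replace a winning strategy of $\exists$ by a single function, which a stationary set argument refutes.

Coding stationary sets by trees with $\omega+1$ levels is Shelah's method [Sh1, VIII §2], [Sh2]. Keeping the number of types small in Ehrenfeucht–Mostowski models goes back to Morley.

**Notation.** $S^\mu_\omega$ is the set of ordinals $<\mu$ of cofinality $\omega$. The principle $\square(\mu)$ says that there are clubs $C_\alpha\subseteq\alpha$, for limit $\alpha<\mu$, with $C_\beta=C_\alpha\cap\beta$ whenever $\beta<\alpha$ is a limit point of $C_\alpha$, such that no club $C\subseteq\mu$ satisfies $C\cap\beta=C_\beta$ at all its limit points. In stability theory we follow [Sh1]. We write $\downarrow$ for forking independence, and an *a-model* is an $F^a_{\aleph_0}$-saturated model. A position from which $\exists$ can survive $\omega$ further rounds is an elementary map.

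## 1. Getting non-determinacy in ZFC

This section proves Theorem 2. Fix $T,\gamma,\mu,\lambda$ as there.

### 1.1 Avoiding a stationary set

**Definition 4.** Let $\sigma$ assign an ordinal $<\mu$ to each increasing sequence from $\mu$ of length $<\mu$. A *$\sigma$-sequence* of length $\zeta$ is a strictly increasing sequence $(\beta_j)_{j<\zeta}$ in $\mu$ with $\beta_j\ge\sigma((\beta_k)_{k<j})$. Its *limits* are the ordinals $\sup_{k<j}\beta_k$ for limit $j\le\zeta$. A set $S\subseteq S^\mu_\omega$ is *$\zeta$-avoidable* if for every $\sigma$ some $\sigma$-sequence of length $\zeta$ has no limit in $S$.

**Lemma 5.** *If $\zeta<\mu$ and $S$ is $\nu$-avoidable for every infinite regular $\nu\le\zeta$, then $S$ is $\zeta$-avoidable.*

**Proof.** We use induction on $\zeta$. Adding a last term creates no new limit, so we may assume that $\zeta$ is a limit ordinal with $\nu=\operatorname{cf}\zeta<\zeta$. Fix $\sigma$ and a continuous increasing sequence $(\zeta_\xi)_{\xi<\nu}$ cofinal in $\zeta$, with $\zeta_0=0$.

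By induction, a $\sigma$-sequence of length $\zeta_\xi$ can be continued to length $\zeta_{\xi+1}$ by a block that lies above any prescribed ordinal and has no limit in $S$. Fix a rule for choosing such blocks. An increasing sequence $(\delta_\iota)_{\iota<\xi}$ then determines a $\sigma$-sequence of length $\zeta_\xi$ whose $\iota$-th block is chosen above $\delta_\iota$. Let $\sigma'((\delta_\iota)_{\iota<\xi})$ be the supremum of its terms.

Take a $\sigma'$-sequence $(\delta_\iota)_{\iota<\nu}$ with no limit in $S$. The $\iota$-th block lies between $\delta_\iota$ and $\delta_{\iota+1}$. So each limit of the resulting $\sigma$-sequence is a limit of a block or of $(\delta_\iota)_{\iota<\nu}$. $\Box$

**Lemma 6.** *There is a stationary $\gamma$-avoidable set $S\subseteq S^\mu_\omega$.*

**Proof.** Suppose first that $\nu^+<\mu$ for all regular uncountable $\nu\le\gamma$. Split $S^\mu_\omega$ into $\mu$ disjoint stationary sets. For such a $\nu$, at most $\nu$ of these sets fail to be $\nu$-avoidable. Otherwise let $\sigma$ be the pointwise supremum of the functions witnessing $\nu^+$ failures. A $\sigma$-sequence of length $\nu$ has only $\nu$ limits, so it avoids one of the $\nu^+$ sets, a contradiction. In the same way at most one of the sets fails to be $\omega$-avoidable. Discard all these sets, at most $|\gamma|$ in number, and apply Lemma 5. (The pigeonhole step is modelled on [MSV, Lemma 16].)

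In the remaining case $\mu=\kappa^+$, where $\kappa=|\gamma|$ is regular and uncountable, and we have a $\square(\mu)$-sequence $(C_\alpha)$. By Lemma 5 it suffices to find a stationary $\kappa$-avoidable set.

We begin with a known splitting argument (cf. [HL]). There are $\xi$ and $\zeta_0\ne\zeta_1$ such that both sets
$$E_k=\{\alpha\in S^\mu_\omega:\alpha>\xi,\ \min(C_\alpha\setminus\xi)=\zeta_k\}$$
are stationary. If not, Fodor's lemma and a diagonal intersection give a function $\zeta(\xi)$ such that, for stationarily many $\alpha$, we have $\min(C_\alpha\setminus\xi)=\zeta(\xi)$ for all $\xi<\alpha$. The range $C$ of this function satisfies $C\cap\alpha=C_\alpha$ for these $\alpha$, contrary to $\square(\mu)$. By coherence, the limit points of any $C_\delta$ meet at most one of $E_0,E_1$.

Suppose neither set is $\kappa$-avoidable, and let $\sigma$ be the maximum of two witnesses. For each limit $\alpha$ build a $\sigma$-sequence $s_\alpha$ inside $C_\alpha$ by always taking the least admissible element. Stop when there is none or when the length is $\kappa$. Choose $\delta$ of cofinality $\kappa$ such that $\sigma(s_\alpha)<\delta$ for all limit $\alpha<\delta$.

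If $s_\delta$ had length $<\kappa$, it would lie below a limit point $\alpha<\delta$ of $C_\delta$. Then $s_\delta=s_\alpha$, so $\sigma(s_\delta)<\delta$ and $s_\delta$ could be continued. Thus $s_\delta$ has length $\kappa$. Its limits of countable cofinality are limit points of $C_\delta$, so it avoids $E_0$ or $E_1$, a contradiction. $\Box$

### 1.2 The trees

An *ordered tree* is a set of sequences of length $\le\omega$ from a linear order that is closed under initial segments. The *type* $\operatorname{tp}(\bar x)$ of a finite tuple of nodes records their lengths and, for any two of them, their lexicographic order and the length of their longest common initial segment. There are countably many types, and the type of a tuple is determined by the types of its pairs.

Fix $S$ as in Lemma 6 and split it into disjoint stationary sets $S_i$, $i<\mu$. For $\delta\in S$ fix an increasing cofinal $\eta_\delta:\omega\to\delta$.

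Let $G$ be the group of finitely supported functions $\lambda\to\mathbb Z$, with basis $e_\xi$, $\xi<\lambda$. Order $G$ by making $g$ positive if its value at the largest point of its support is positive. For $\delta<\mu$ let $\operatorname{sg}_\delta(h)$ be the sign of $h$ at the *least* point of $\operatorname{supp}(h)\cap[\delta,\mu)$, and $0$ if there is no such point. If $\delta\le\beta<\mu$ and $\operatorname{supp}(h)\cap\mu\subseteq\beta+1$, then
$$\operatorname{sg}_\delta(h)\ge0\iff\operatorname{sg}_\delta(h+e_\beta)>0.\tag{1}$$
Indeed, if the support of $h$ meets $[\delta,\beta)$, the two signs are equal and nonzero. Otherwise they are the signs of $h(\beta)$ and $h(\beta)+1$.

**Definition 7.** For $X\subseteq\mu$, the ordered tree $I_X$ consists of $G^{<\omega}$ and all $x\in G^\omega$ for which there are $i<\mu$, $\delta\in S_i$ and $h\in G$ such that:

- $x(0)=e_i$;
- $x(n)=e_{\eta_\delta(n)}+h$ for all large $n$;
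- $\operatorname{sg}_\delta(h)>0$, or $\operatorname{sg}_\delta(h)=0$ and $i\in X$.

The *support* of a sequence is the union of the supports of its entries. Let $I_X^\beta$ be the set of $x\in I_X$ whose support below $\mu$ is contained in $\beta+1$.

Clearly $|I_X|=\lambda$, and fewer than $\mu$ nodes always lie in a single $I_X^\beta$ with $\beta<\mu$.

**Lemma 8.** *Let $X,Y\subseteq\mu$. To each increasing sequence $c$ in $\mu$ with a last term $\beta$ and no limit in $S$ one can assign a type-preserving bijection $F_c:I_X^\beta\to I_Y^\beta$, so that $F_c\subseteq F_{c'}$ whenever $c'$ end-extends $c$.*

**Proof.** Consider all $x\in G^{\le\omega}$ whose support below $\mu$ is contained in $\beta+1$. Let $\varepsilon(x)$ be $1$ if $x(0)=e_i$ with $i\in X\setminus Y$, let it be $-1$ if $x(0)=e_i$ with $i\in Y\setminus X$, and let it be $0$ otherwise. For finite $s$ let $c(s)$ be the least term of $c$ that is $\ge$ all points of $\operatorname{supp}(s)\cap\mu$. Put
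$$F_c(x)(0)=x(0),\qquad F_c(x)(n)=x(n)+\varepsilon(x)\,e_{c(x\restriction n)}\quad(n\ge1).$$

Adding $\pm e_{c(s)}$ does not change a support above $c(s)$. So $c(F_c(s))=c(s)$, by induction on the length of $s$. It follows that $F_c$ permutes the sequences considered, and that its inverse is obtained by exchanging $X$ and $Y$. It acts on the immediate successors of each node by a translation, so it preserves types. The coherence is immediate.

By symmetry it remains to show that $F_c(x)\in I_Y$ for infinite $x\in I_X^\beta$. Let $i,\delta,h$ be as in Definition 7. The set $\operatorname{supp}(x)\cap\mu$ either has a largest element or has supremum $\delta$. So if $c(x\restriction n)$ were not eventually constant, $\delta\in S$ would be a limit of $c$. Let $\beta'$ be the eventual value. Then $\delta\le\beta'$, $\operatorname{supp}(h)\cap\mu\subseteq\beta'+1$, and for large $n$
$$F_c(x)(n)=e_{\eta_\delta(n)}+h+\varepsilon(x)e_{\beta'}.$$
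By (1), $F_c(x)\in I_Y$. $\Box$

For $z\in I_Y$ let $\pi_z$ be the function $x\mapsto\operatorname{tp}(x,z)$ on $I_Y$. Let $\Omega$ be a large regular cardinal.

**Lemma 9.** *Let $N\prec H(\Omega)$ be countable and contain $Y$ and the objects fixed above. Suppose $\delta=\sup(N\cap\mu)\in S_i$, where $i\notin Y$. Then every $z\in I_Y$ is of one of the following kinds.*

*(A) Some function $\pi\in N$ from $I_Y$ to the set of types agrees with $\pi_z$ on $I_Y\cap N$.*

*(B) $z\notin N$, $z$ is infinite, and there is $Z\subseteq G^{<\omega}$ in $N$ with $|Z|<\mu$ and $z\restriction k\in Z\cap N$ for all $k$.*

*Only countably many $z$ are not of kind (A). Hence there are only countably many functions $\pi_z\restriction N$.*

**Proof.** If $z\in N$, it is of kind (A). Suppose next that $k$ is least with $g=z(k)\notin N$. Let $\xi$ be the largest point of $\operatorname{supp}(g)\setminus N$, and let $\xi^*\le\lambda$ be the least ordinal in $N$ above $\xi$. Write $h^*$ for the part of $h\in G$ supported in $[\xi^*,\lambda)$. Then $g^*\in N$, and for $h\in G\cap N$,
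$$h<g\iff h^*<g^*\ \text{ or }\ (h^*=g^*\text{ and }g(\xi)>0).$$
The right side defines a set $D\in N$. If $x\in I_Y\cap N$ properly extends $z\restriction k$, then $x$ splits from $z$ at $k$, and $x<z$ if and only if $x(k)\in D$. For other $x$, the type $\operatorname{tp}(x,z)$ is given by $\operatorname{tp}(x,z\restriction k)$ and the length of $z$. So $z$ is of kind (A).

Finally, suppose $z\notin N$ but all its entries are in $N$. Then $z$ is infinite, with data $i',\delta',h$ as in Definition 7, say $z(n)=e_{\eta_{\delta'}(n)}+h$ for $n\ge n_0$. For large $n$ the support of $z(n)$ is the disjoint union of $\operatorname{supp}(h)$ and $\{\eta_{\delta'}(n)\}$. So $h\in N$, and $\delta'$ is a limit point of the countable set $N\cap\mu$. This leaves countably many possibilities for $z$.

If $\delta'=\delta$, then $i'=i\notin Y$, so $\operatorname{sg}_\delta(h)>0$. This is impossible, since $N\cap[\delta,\mu)=\emptyset$. Hence $\delta'<\delta$. Choose $\alpha\in N$ with $\delta'<\alpha<\mu$. Let $Z$ be the set of finite sequences with entries in $\{z(n):n<n_0\}\cup\{e_\xi+h:\xi<\alpha\}$. This shows that $z$ is of kind (B). $\Box$

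### 1.3 The models

The first lemma is a version of Shelah's analysis of DOP ([Sh1, X §2]; see also [BLS, Lemma 1.10]). We include a proof because we need arbitrarily long Morley sequences, in order to keep the Skolem vocabulary countable. If $p$ is a stationary type over $abc$ and $a'b'c'$ has the same type as $abc$, we write $p_{a'b'c'}$ for the conjugate of $p$.

**Lemma 10.** *Suppose $T$ is superstable with DOP. There are finite tuples $a,b,c$, with type $r=\operatorname{tp}(abc)$, and a stationary non-algebraic type $p$ over $abc$ with the following property. For every cardinal $\chi$ there are $M\models T$ and $a_i,b_i\in M$, $i<\chi$, such that:*

*(i) If $i<j$, there is $c'\in M$ with $r(a_i,b_j,c')$ such that $p_{a_ib_jc'}$ has a Morley sequence of length $\chi$ in $M$.*

*(ii) If $k\ge l$, $c'\in M$ and $r(a_k,b_l,c')$, then every Morley sequence of $p_{a_kb_lc'}$ in $M$ is countable.*

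**Proof.** DOP gives a-models $M_0\prec M_1,M_2$ with $M_1\downarrow_{M_0}M_2$, an a-prime model $M_3$ over $M_1M_2$, and a non-algebraic type over $M_3$ orthogonal to $M_1$ and to $M_2$. Choose a finite $c\subseteq M_3$ over which this type does not fork and is stationary. Choose finite $a\subseteq M_1$ and $b\subseteq M_2$ with
$$\operatorname{stp}(c/ab)\vdash\operatorname{tp}(c/M_1M_2),\qquad c\downarrow_{ab}M_1M_2.$$
Choose a finite $d\subseteq M_0$ with $ab\downarrow_dM_0$, and add $d$ to both $a$ and $b$. Then $a\downarrow_db$. The restriction $p$ of our type to $abc$ is orthogonal to $a$ and to $b$. We claim:
$$\text{if }a\subseteq A,\ b\subseteq B\text{ and }A\downarrow_dB,\text{ then }c\downarrow_{ab}AB.\tag{2}$$

We may take $A,B$ finite. Let $A_1B_1$ realize $\operatorname{stp}(AB/ab)$ independently from $M_1M_2$ over $ab$. Then $A_1\downarrow_{M_1}B_1$ and $B_1\downarrow_{M_2}M_1$. If two finite tuples are independent over an a-model, the strong type of one over the other is realized in that model. So some $A_2\subseteq M_1$ realizes $\operatorname{stp}(A_1/aB_1)$, and some $B_2\subseteq M_2$ realizes $\operatorname{stp}(B_1/A_2b)$. An automorphism over $\operatorname{acl}^{eq}(ab)$ takes $AB$ to $A_2B_2$. The image of $c$ realizes $\operatorname{tp}(c/M_1M_2)$, so it is independent from $A_2B_2$ over $ab$. This proves (2). Note that (2) and the orthogonality of $p$ to $a$ and $b$ depend only on $r$.

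Choose a sequence of tuples $x_\xi$, each independent from $d$ and its predecessors over a set $D_\xi$, in three stages:

- realizations $a_i$ of $\operatorname{stp}(a/d)$ and $b_i$ of $\operatorname{stp}(b/d)$, for $i<\chi$, with $D_\xi=d$;
- tuples $c_{ij}$ with $r(a_i,b_j,c_{ij})$, for $i<j$, with $D_\xi=a_ib_j$;
- for $i<j$, $\chi$ realizations of $p_{E_{ij}}$, where $E_{ij}=a_ib_jc_{ij}$, with $D_\xi=E_{ij}$.

Let $U$ be their union and let $M$ be a-prime over $U$. Then (i) holds.

For (ii), let $p'=p_{a_kb_lc'}$. We show that $p'$ is orthogonal to every $E_{ij}$, and hence to every $D_\xi$. As $(i,j)\ne(k,l)$, we may assume by symmetry that $j\ne l$. Then $b_l\downarrow_da_kE_{ij}$. By (2), $c'\downarrow_{a_kb_l}E_{ij}$, so $b_lc'\downarrow_{a_k}E_{ij}$. Since $p'$ is orthogonal to $a_k$, it is orthogonal to $E_{ij}$ [Sh1, X 1.1].

Suppose $\mathbf J\subseteq M$ is an uncountable Morley sequence of $p'$. Choose $U_0$ consisting of finitely many $x_\xi$, including $a_k$ and $b_l$, such that $c'\downarrow_{U_0}U$ and $U_0$ contains $D_\xi$ for each chosen $\xi$. After discarding finitely many terms, $\mathbf J$ is a Morley sequence over $U_0c'$. For every other $\xi$ we have $x_\xi\downarrow_{D_\xi}U_0c'x_{<\xi}$, so the strong type of $x_\xi$ over $U_0c'x_{<\xi}$ is orthogonal to $p'$. By induction on $\xi$, $\mathbf J$ is a Morley sequence over $Uc'$. But an a-prime model over $U$ contains no uncountable set indiscernible over $U$ [Sh1, IV §4]. $\Box$

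Call a relation on finite tuples, defined in all models of $T$, *robust* if it is preserved in both directions by every position from which $\exists$ can survive $\omega\cdot2$ further rounds. First order formulas are robust, and robust relations are invariant under isomorphisms.

**Lemma 11.** *Suppose $T$ is superstable with DOP or OTOP. There are a robust relation $R$ and an Ehrenfeucht–Mostowski template $\Phi$ for linear orders, in a countable Skolem vocabulary, such that the following holds for every uncountable linear order $K$. The structure $EM(K,\Phi)$ is a model of $T$, and its skeleton of finite tuples satisfies $R(u_s,u_t)$ if and only if $s<t$.*

**Proof.** Let $\chi=\beth_{(2^{\aleph_0})^+}$. We use Morley's method [Sh1, VII §5]: given tuples $u_i$, $i<\chi$, in a structure with a countable Skolem vocabulary, there is a template in which each increasing finite tuple of the skeleton has the type of some increasing tuple of the $u_i$.

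If $T$ has OTOP, there are a type $r$ and a model with tuples $u_i$, $i<\chi$, such that $r(u_i,u_j,z)$ is realized if and only if $i<j$. Let $R(u,u')$ say that $r(u,u',z)$ is realized. This is robust, since $\forall$ can play a witness. Add functions giving the witnesses, Skolemize, and apply Morley's method. For $s\ge t$, a witness in $EM(K,\Phi)$ would be given by terms in finitely many skeleton tuples, and would yield a witness for some $i\ge j$.

If $T$ has DOP, take $M$ from Lemma 10 and put $u_i=a_ib_i$. Let $R(ab,a'b')$ say that for some $c$ with $r(a,b',c)$ the type $p_{ab'c}$ has an uncountable Morley sequence. The last condition fails exactly when the non-forking extension of $p_{ab'c}$ to some countable set $Z$ is omitted.

To see that $R$ is robust, suppose it holds on one side only. Then $\forall$ plays the witness $c$. He next enumerates such a set $Z$ on the other side. Finally he plays a realization of the non-forking extension to the set matched with $Z$. The position is now not elementary, and $\omega$ rounds remain.

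Expand $M$ by functions giving, at $(u_i,u_j)$, the tuple $c'$ of (i), and, at $(u_i,u_j,u_k)$, the $k$-th term of its Morley sequence. Add countably many functions whose values at a realization of $r$ list a set $Z$ as above, when one exists. Skolemize and apply Morley's method. For $s<t$ we get a Morley sequence indexed by $K$. For $s\ge t$, any possible witness $c$ has a listed set $Z$. No tuple realizes the non-forking extension to $Z$, since its type would transfer to $M$ and contradict (ii). $\Box$

We can now treat all non-classifiable theories together.

**Lemma 12.** *There is a countable set of terms, and for each uncountable ordered tree $I$ there is a model $M(I)$ of $T$ whose elements are the values $t(\bar x)$ of the terms at finite tuples from $I$. (A term may apply only to tuples of certain types.) There are also nonempty finite tuples $a_x$ in $M(I)$, for $x\in I$, and robust relations $R_n$ such that:*

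*(a) The first order type of $\bar t(\bar x)$ depends only on $\bar t$ and $\operatorname{tp}(\bar x)$, and not on $I$.*

*(b) In a given $M(I)$, the truth of $R_n(\bar t(\bar x),\bar t'(\bar x))$ depends only on $n,\bar t,\bar t'$ and $\operatorname{tp}(\bar x)$.*

*(c) If $y\in I$ is infinite and $s\in I$ is an immediate successor of $y\restriction n$, then $R_{n+1}(a_y,a_s)$ holds if and only if $s=y\restriction(n+1)$.*

**Proof.** For unsuperstable $T$, stable or not, this is Shelah's template for trees with $\omega+1$ levels, with first order $R_n$ ([Sh1, VII 3.5, 3.6]; see also [Sh3, §1]).

Otherwise take $R$ and $\Phi$ from Lemma 11. Linearly order the symbols $x^-,x^+$, for $x\in I$, as follows. Always $x^-<x^+$. If $y$ properly extends $x$, then $x^-<y^-<y^+<x^+$. If $x,y$ are incomparable and $x$ is lexicographically smaller, then $x^+<y^-$.

Let $K$ be the field of rational functions over $\mathbb Q$ in these symbols. Order it so that each symbol exceeds the field generated by the smaller symbols. Let $M(I)$ be the reduct of $EM(K,\Phi)$ to the vocabulary of $T$. Our terms are Skolem terms composed with rational functions. The order between the values of given rational functions at $\bar x$ depends only on $\operatorname{tp}(\bar x)$, which gives (a).

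Every finite order-preserving map in an ordered field extends to a piecewise linear order automorphism. So tuples given by the same terms at index tuples of the same type are conjugate by an automorphism of $M(I)$. This gives (b) for any robust relation.

Finally, let $a_x=u_{x^-}u_{x^+}$, and let $R_n(a_y,a_s)$ be the conjunction of $R(u_{s^-},u_{y^-})$ and $R(u_{y^-},u_{s^+})$. Then (c) holds. $\Box$

Put $\mathfrak A_X=M(I_X)$. Each node $\langle e_0,g\rangle$ has an infinite extension in $I_X$, so by (c) the tuples $a_{\langle e_0,g\rangle}$ are distinct. Thus $|\mathfrak A_X|=\lambda$.

### 1.4 Neither player has a winning strategy

**Lemma 13.** *$\forall$ has no winning strategy in $\mathrm{EFG}^\mu_\gamma(\mathfrak A_X,\mathfrak A_Y)$.*

**Proof.** By Lemma 12(a), each $F_c$ of Lemma 8 induces an elementary bijection from the values of terms at $I_X^\beta$ onto the values of terms at $I_Y^\beta$.

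Let $\rho$ be a strategy of $\forall$. Given an increasing sequence $c$ of length $j<\gamma$, consider the play of $j$ rounds in which $\forall$ follows $\rho$ and $\exists$ answers in round $k$ by the map induced by $F_{c\restriction(k+1)}$. If this play is well defined, let $\sigma(c)$ be some $\beta<\mu$ such that the next move of $\forall$ consists of values of terms at $I_X^\beta$ or $I_Y^\beta$. In all other cases let $\sigma(c)=0$.

Take a $\sigma$-sequence of length $\gamma$ with no limit in $S$. The corresponding play is defined for all $\gamma$ rounds. The maps used by $\exists$ form a chain, so she wins this play. $\Box$

**Lemma 14.** *If $X\ne Y$, then $\exists$ has no winning strategy in $\mathrm{EFG}_{\omega\cdot3}(\mathfrak A_X,\mathfrak A_Y)$.*

**Proof.** By symmetry let $i\in X\setminus Y$. Suppose $\tau$ is a winning strategy. Take an elementary submodel of $H(\Omega)$ that contains $\tau$, $i$ and everything fixed so far, and whose intersection with $\mu$ is an ordinal $\delta\in S_i$. Let $N$ be a countable elementary submodel of it containing the same objects and all $\eta_\delta(n)$. Then $\sup(N\cap\mu)=\delta$. The sequence
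$$y=\langle e_i,e_{\eta_\delta(1)},e_{\eta_\delta(2)},\dots\rangle$$
belongs to $I_X$, and its proper initial segments belong to $N$.

*Step 1: replacing the strategy by a function.* Let $p$ be a finite sequence of finite nodes and let $s$ be a finite node. Let $f_p(s)$ be the answer of $\tau$ to $a_s$, after $\forall$ has played the tuples $a_{s'}$, $s'\in p$, in $\mathfrak A_X$. We claim that there are $p\in N$ and a tuple $b$ in $\mathfrak A_Y$ such that, for all nonempty $s\in G^{<\omega}\cap N$,
$$R_{|s|}(b,f_p(s))\iff R_{|s|}(a_y,a_s).\tag{3}$$

Call two tuples of $\mathfrak A_Y$ equivalent if they satisfy the same conditions $R_n(\cdot,b')$, for $n<\omega$ and $b'\in N$. Each such $b'$ is given by terms at nodes in $N$. So by Lemmas 9 and 12(b) there are only countably many equivalence classes. Let $b_k$, $k<\omega$, represent those of the same length as $a_y$.

If the claim fails, choose $s_k\in N$ recursively so that $s_k$ violates (3) for $b_k$ and $p_k=(s_0,\dots,s_{k-1})$. Let $\forall$ play $a_{s_0},a_{s_1},\dots$ in the first $\omega$ rounds, and then $a_y$. The answer to $a_y$ is equivalent to some $b_k$. The answer to $a_{s_k}$ was $f_{p_k}(s_k)\in N$. Since $\omega\cdot2$ rounds remain, robustness gives (3) for $b_k,p_k,s_k$, a contradiction.

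*Step 2: refuting the function.* Fix $p$ and $b=\bar t(z_1,\dots,z_m)$ satisfying (3). The function $f=f_p$ belongs to $N$. In $N$ choose representations $f(s)=\bar t_s(\bar x_s)$ for all finite nodes $s$.

Apply Lemma 9 to $z_1,\dots,z_m$. Let $W$ consist of the function $\pi$ for each $z_j$ of kind (A), and of all $\pi_s$, $s\in Z$, for each remaining $z_j$, with $Z$ as in (B). Then $W\in N$ and $|W|<\mu$.

Given a finite node $s$ and $\bar w\in W^m$, colour each $\xi<\mu$ by the following data for $s'=s^\frown\langle e_\xi\rangle$: the terms $\bar t_{s'}$, the type of $\bar x_{s'}$, and the values of $w_1,\dots,w_m$ at the entries of $\bar x_{s'}$. There are countably many colours, so only countably many $\xi$ are alone in their colour. Let $C$ be the set of $\alpha<\mu$ that exceed all these exceptional $\xi$, for all $\bar w\in W^m$ and all $s$ with entries in $\{e_\zeta:\zeta<\alpha\}$. Then $C$ is a club and $C\in N$.

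Choose $\alpha\in C$ with $i<\alpha<\delta$. Let $n\ge1$ be least with $\eta_\delta(n)\ge\alpha$, and put $s=y\restriction n$ and $\bar x=\bar x_{y\restriction(n+1)}\in N$. For $z_j$ of kind (A) let $w_j$ be its function $\pi$. Each other $z_j$ is outside $N$, so it differs from all entries of $\bar x$. For it let $w_j=\pi_{z_j\restriction k}$, where $k$ exceeds the length of every common initial segment of $z_j$ and an entry of $\bar x$. In both cases $w_j\in W\cap N$, and for every entry $x$ of $\bar x$ and every $x'\in I_Y\cap N$,
$$w_j(x')=w_j(x)\ \Longrightarrow\ \operatorname{tp}(x',z_j)=\operatorname{tp}(x,z_j).$$

Since $\eta_\delta(n)\ge\alpha$, this ordinal is not alone in its colour for $(s,\bar w)$. By elementarity some $\xi\ne\eta_\delta(n)$ in $N$ has the same colour. Put $s'=s^\frown\langle e_\xi\rangle$. Then $f(s')$ and $f(y\restriction(n+1))$ are given by the same terms, and $\operatorname{tp}(\bar x_{s'},\bar z)=\operatorname{tp}(\bar x,\bar z)$. Lemma 12(b) gives
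$$R_{n+1}(b,f(s'))\iff R_{n+1}(b,f(y\restriction(n+1))).$$
By (3) and Lemma 12(c), the left side is false and the right side is true. $\Box$

Lemmas 13 and 14 prove Theorem 2. They also give the implication from (3) to (1) in Theorem 1: take $\gamma=\kappa$, with $\mu=\lambda$ if $\lambda$ is regular and $\mu=\kappa^{++}$ otherwise.

## 2. Getting determinacy from structure theory

We now prove the remaining implication of Theorem 1. The argument is a version of Shelah's characterization of models by their $L_{\infty\kappa}$-theories [Sh1, XIII §1]. It uses decompositions into countable models, so that no assumption on the continuum is needed. Write $\mathfrak A\equiv_\kappa\mathfrak B$ if $\exists$ has a winning strategy in $\mathrm{EFG}^\kappa_\omega(\mathfrak A,\mathfrak B)$.

We work in $T^{eq}$. Write $M\subseteq_{na}\mathfrak A$ if $M\prec\mathfrak A$ and every formula over $M$ with a solution in $\mathfrak A\setminus M$ has, for each finite $F\subseteq M$, a solution in $M\setminus\operatorname{acl}(F)$. A *decomposition* in $\mathfrak A$ is an increasing family of countable models $M_\eta\subseteq_{na}\mathfrak A$, indexed by a tree of finite sequences, such that:

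- if $\nu$ is an immediate successor of $\eta$, then $\operatorname{tp}(M_\nu/M_\eta)$ has weight one, and it is orthogonal to the model at the predecessor of $\eta$, if there is one;
- the models at the immediate successors of $\eta$ are independent over $M_\eta$.

We use the following facts about classifiable $T$. A decomposition is an independent tree, and $\mathfrak A$ is prime and minimal over any maximal decomposition ([SB], as stated in [HHL, Theorem 2.3]). There is a constructible model over any independent tree of models ([Sh1, XII]; see [LU, Lemma 5.2]). By minimality, $\mathfrak A$ is therefore constructible over any maximal decomposition.

**Proposition 15.** *Let $T$ be classifiable, $\mathfrak A\models T$, and $\kappa$ an uncountable cardinal. Then $\mathrm{EFG}_\kappa(\mathfrak A,\mathfrak B)$ is determined for every $\mathfrak B$, and $\exists$ wins it if and only if $\mathfrak A\equiv_\kappa\mathfrak B$. If $\kappa$ is regular, the same holds for $\mathrm{EFG}^\kappa_\gamma$ whenever $\omega\le\gamma\le\kappa$.*

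**Proof.** The game $\mathrm{EFG}^\kappa_\omega$ is closed, hence determined. If $\forall$ wins it, he wins $\mathrm{EFG}_\kappa$ by playing his sequences one element at a time. So assume $\mathfrak A\equiv_\kappa\mathfrak B$.

The *colour* of a countable sequence in either model is the $\equiv_\kappa$-class of the model expanded by that sequence. Well-order the colours. We build a decomposition in each model, with every $M_\eta$ enumerated in type $\omega$. The colour of $\eta$ is that of the concatenated enumerations along the path to $\eta$. Choose the two roots of the same colour. This is possible because being an na-submodel depends only on the colour of an enumeration.

Given $\eta$, let $P_\eta$ be the set of enumerated models that could serve as an immediate successor of $\eta$. Membership in $P_\eta$ depends only on the colour that the new node would have. Each member contains an element realizing a regular type over $M_\eta$ [SB], and by weight one this element dominates it. So the subsets of $P_\eta$ that are independent over $M_\eta$ are the independent sets of a pregeometry.

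For each colour $c$ choose a basis $Z_{\eta,c}$ of the members of colour $c$ over the members of smaller colours. The union of these sets is a basis of $P_\eta$, and we take it as the set of successors of $\eta$. The two decompositions so obtained are maximal. Call their unions $U$ and $U'$.

Suppose that $\eta$ and $\eta'$ are nodes of the two trees with the same colour, and that $|Z_{\eta,c}|<\kappa$. Use $\equiv_\kappa$ to transfer $Z_{\eta,c}$ to the other model. Being a basis of colour $c$ over the smaller colours is expressed by quantifying over finitely many countable sequences and referring to their colours and first order types. So the image is again such a basis, and $|Z_{\eta',c}|=|Z_{\eta,c}|$. By symmetry, the two cardinalities are equal or are both $\ge\kappa$. Whenever they are $<\kappa$, fix a bijection between the two sets.

A *matching* is a colour-preserving isomorphism $h$ between nonempty subtrees of size $<\kappa$ that follows these bijections. Any matching extends to cover any given node of either tree, by adding finitely many nodes. Through the enumerations, $h$ induces a map $\hat h$ between subsets of $U$ and $U'$. This map is elementary, because the trees are independent and types over models are stationary.

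We finish as in Ressayre's uniqueness proof for constructible models. Fix constructions of $\mathfrak A$ over $U$ and of $\mathfrak B$ over $U'$. A set is *closed* if, with each constructed element, it contains the parameters of its isolating formula. Finite sets have finite closures. The model $\mathfrak A$ is atomic over the union of $U$, a closed set and a finite set, and similarly for $\mathfrak B$.

Call $(h,f)$ *safe* if $h$ is a matching, $f$ is a partial map of size $<\kappa$, and $f\cup\hat h'$ is elementary for every matching $h'\supseteq h$. The matching of the roots, with $f=\emptyset$, is safe. Unions of chains of safe pairs are safe if they have size $<\kappa$.

Suppose $(h,f)$ is safe and $\operatorname{tp}(a/U\cup\operatorname{dom}f)$ is isolated by $\varphi$. Extend $h$ so that $f\cup\hat h$ is defined on the parameters of $\varphi$, and send $a$ to a solution of the image of $\varphi$. The new pair is safe. The same can be done from the side of $\mathfrak B$. Alternating $\omega$ times, we can extend a safe pair with closed domain and range to another such pair covering any given element. This adds only countably many points and nodes.

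Player $\exists$ keeps such a pair and answers by $f$. After $j<\kappa$ single moves the pair has size at most $|j|+\aleph_0<\kappa$. If $\kappa$ is regular, its size stays below $\kappa$ also when the moves are sequences of length $<\kappa$. So she wins. $\Box$

This completes the proof of Theorem 1.

## 3. The successor of a regular length

It remains to prove Theorem 3. If $\kappa^+$ is not weakly compact in $L$, then $\square(\kappa^+)$ holds [To]. So part (a) follows from Theorem 2 with $\gamma=\kappa$ and $\mu=\lambda=\kappa^+$.

For part (b) we follow [HSV] in using Magidor's iteration of club shooting [Ma], but aim it directly at the games. For structures on $\lambda=\kappa^+$, let $E(\mathfrak A,\mathfrak B)$ be the set of $\alpha<\lambda$ of cofinality $\kappa$ with $\mathfrak A\restriction\alpha\cong\mathfrak B\restriction\alpha$. Two observations from [MSV] are needed.

- If a club misses $E(\mathfrak A,\mathfrak B)$, then $\forall$ wins $\mathrm{EFG}_\kappa(\mathfrak A,\mathfrak B)$. By bookkeeping he makes the elements played on each side form the same ordinal of cofinality $\kappa$ from the club.
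- If a $\kappa$-closed forcing adds an isomorphism, then $\exists$ wins. She builds a descending sequence of conditions deciding its values.

**Proof of Theorem 3(b).** Let $G$ be generic for $\mathrm{Col}(\kappa,<\lambda)$. In $V[G]$ we define forcings $\mathbb P_\beta$, $\beta\le\lambda^+$. For $\xi<\lambda^+$, a bookkeeping function gives $\mathbb P_\xi$-names for structures $\mathfrak A_\xi,\mathfrak B_\xi$ on $\lambda$. Let $\dot E_\xi$ name $E(\mathfrak A_\xi,\mathfrak B_\xi)$ if $\exists$ has no winning strategy in $\mathrm{EFG}_\kappa(\mathfrak A_\xi,\mathfrak B_\xi)$, and $\emptyset$ otherwise.

A condition in $\mathbb P_\beta$ is a function $p$ whose domain is a subset of $\beta$ of size $\le\kappa$, such that each $p(\xi)$ is a closed bounded subset of $\lambda$ and $p\restriction\xi\Vdash p(\xi)\cap\dot E_\xi=\emptyset$. The order is coordinatewise end-extension.

Descending sequences of length $<\kappa$ have greatest lower bounds, since the new suprema have cofinality $<\kappa$. So each $\mathbb P_\beta$, and each quotient $\mathbb P_\beta/\mathbb P_\xi$, is $\kappa$-closed. For $\beta<\lambda^+$ we have $|\mathbb P_\beta|\le\lambda$, and $\mathbb P_{\lambda^+}$ is $\lambda^+$-c.c. by the $\Delta$-system lemma. Thus the bookkeeping can list every pair of structures on $\lambda$ in the final model.

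We claim that no sequences of ordinals of length $\kappa$ are added to $V[G]$. By the chain condition it suffices to consider $\beta<\lambda^+$. Let $p_0\in\mathbb P_\beta$, and let $D_i$, $i<\kappa$, be dense open sets. In $V$ take a transitive $M\prec H(\lambda^+)$ of size $\lambda$, closed under sequences of length $<\lambda$, that contains names for these objects and for the iteration up to $\beta$. Weak compactness gives an elementary $j:M\to N$ with critical point $\lambda$, where $N$ is transitive and closed under sequences of length $<\lambda$, and $M,j\in N$ [Ha].

In $N[G]$, the collapse $\mathrm{Col}(\kappa,[\lambda,j(\lambda)))$ is equivalent to its product with the $\kappa$-closed forcing $\mathbb P_\beta$. So we can take $H\subseteq\mathbb P_\beta$ generic over $V[G]$ with $p_0\in H$, and a further generic $K$ for this collapse, such that $j$ lifts to $M[G]\to N[G][H][K]$. Let $C_\xi=\bigcup_{p\in H}p(\xi)$, a club in $\lambda$. Define
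$$q(j(\xi))=C_\xi\cup\{\lambda\}\qquad(\xi<\beta).$$
The domain of $q$ has size at most $\kappa$ in $N[G][H][K]$.

We show by induction on $\xi\le\beta$ that $q\restriction j(\xi)$ is a condition extending $j(p\restriction\xi)$ for all $p\in H$. The only point to check is that $q\restriction j(\xi)$ forces $\lambda\notin j(\dot E_\xi)$. Take a generic $H^*\subseteq j(\mathbb P_\xi)$ containing $q\restriction j(\xi)$, and lift $j$ to $M[G][H\restriction\xi]$. We may assume $E_\xi\ne\emptyset$. Then $\exists$ has no winning strategy for $(\mathfrak A_\xi,\mathfrak B_\xi)$ in $V[G][H\restriction\xi]$. She has none in $N[G][H\restriction\xi]$ either, since the two models have the same positions.

The model $N[G][H][K][H^*]$ is a $\kappa$-closed extension of $N[G][H\restriction\xi]$, so $\mathfrak A_\xi\not\cong\mathfrak B_\xi$ in it. These structures are the restrictions of $j(\mathfrak A_\xi)$ and $j(\mathfrak B_\xi)$ to $\lambda$. Hence $\lambda\notin j(E_\xi)$, as required.

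Now $q$ extends $j(p_0)$ and belongs to every $j(D_i)$. By elementarity some extension of $p_0$ belongs to every $D_i$. This proves the claim.

In the final model $\lambda=\kappa^+$. Consider any pair $(\mathfrak A_\xi,\mathfrak B_\xi)$. If $\exists$ had a winning strategy at stage $\xi$, it is still winning, since no new positions have appeared. Otherwise $C_\xi$ misses $E(\mathfrak A_\xi,\mathfrak B_\xi)$. By the claim this set has not changed, so $\forall$ has a winning strategy. $\Box$

**Remark 16.** By Theorem 2 and Proposition 15, the dichotomy also holds for every ordinal length $\gamma\ge\omega\cdot3$ if long moves are allowed: $T$ is classifiable if and only if $\mathrm{EFG}^{|\gamma|^+}_\gamma$ is determined for all its models. By Theorem 3, for each non-classifiable $T$, the determinacy of $\mathrm{EFG}_{\omega_1}$ on its models of cardinality $\aleph_2$ is equiconsistent with a weakly compact cardinal. The countability of $T$ is used essentially in Step 1 of Lemma 14, and we do not know the corresponding dividing line for uncountable theories.
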